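# A Simpler Proof of the Optimal Bounds for On-demand Data-flow Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** An on-demand IFDS analysis preprocesses a program of size $n$ with a domain $D$ of data facts, and then answers queries about it. For flow graphs of constant treewidth, Chatterjee, Goharshady, Ibsen-Jensen and Pavlogiannis proved that $O(n\cdot|D|^3)$ preprocessing time suffices to answer same-context pair queries in time $O(\lceil |D|/\log n\rceil)$ and single-source queries in time $O(n\cdot|D|^2/\log n)$.

We give a simpler proof of this theorem, with the same space bound and with perfectly parallel queries. One fixed point of three rules finds both the procedure summaries and the reachability inside bags. Two sweeps over an unbalanced tree decomposition then prepare all pair queries, and single-source queries reduce to pair queries. The only result used without proof is that a tree decomposition of constant width can be found in linear time.

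## 1 Introduction

*On-demand analysis.* The IFDS framework [16] turns distributive data-flow problems over a finite domain into reachability along paths with matching calls and returns. Clients such as just-in-time compilers ask many such questions about one program, each with its own starting point [13]. It therefore pays to preprocess the program once.

*Treewidth of programs.* Structured programs have flow graphs of bounded treewidth [17]. Such graphs can be cut repeatedly along small vertex sets, so a query can be answered by inspecting one small cut between its endpoints.

*Problem statement.* A *pair query* asks whether a fact at one location leads to a given fact at another location, in the same calling context. A *single-source query* asks this for all locations and facts of the procedure at once.

*Previous results.* Running the algorithm of [16] afresh costs $O(n\cdot|D|^3)$ per query. The bounds in the abstract are the main theorem of Chatterjee et al. [5], which builds on the reachability oracle of [6]. Their proof invokes the balancing theorem of Bodlaender and Hagerup [3] and the lowest common ancestor (LCA) structure of Harel and Tarjan [12]. It then runs four preprocessing algorithms, for summaries, bags, ancestors and descendants. Goharshady and Zaher [11] use this theorem as a black box to handle queries across contexts. Conrado et al. [7] (see also [14]) avoid balancing by means of a centroid decomposition. They treat general algebras, but their preprocessing has an extra factor of $\log n$.

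*Our contributions.* We prove the full theorem of [5], with three simplifications.

1. **Summaries and bags are handled together.** We apply transitivity only inside bags, along with the usual rule for calls, until nothing changes. This replaces both the tabulation algorithm and the recursive local preprocessing of [5].
2. **Neither [3] nor [12] is needed.** Greedy matching gives each tree edge one of $O(\log n)$ ranks. One pair of sweeps serves all ranks at once, and one exclusive-or identifies the cut for a query.
3. **Single-source queries reduce to pair queries.** A one-level table, filled by pair queries, suffices. This removes the descendant preprocessing, its bit packing and the multi-level query algorithm of [5, Appendices A.2–A.5].

*Remark.* Several ingredients are borrowed. The rule for calls is from [16]. That triangles suffice in a chordal graph is known from constraint satisfaction [1]. The contraction in Step (3) is that of Frederickson's topology trees [9], and our codes use parities of edge colours as in [4]. Labels made of separators are classical [10], and packing them into words is from [5,6]. Placing a hierarchy on top of an unbalanced decomposition follows [7]. The two sweeps are the standard message schedule on trees [15], and regions with small boundaries go back at least to [8]. What we add is the way these are combined in 1–3. We prove everything that we need of them.

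## 2 Preliminaries

*Model of computation.* As in [5], we use a RAM with words of $\Theta(\log n)$ bits and unit-cost arithmetic, shifts and bitwise operations. Thus a bitwise operation on strings of $m$ bits, at any offsets, takes time $O(1+m/\log n)$. Space is counted in words.

### 2.1 The IFDS Framework

*Supergraphs.* Each procedure $p$ has a flow graph $G_p=(V_p,E_p)$ with a start vertex $s_p$ and an exit vertex $e_p$. A call site $i$ in $p$ is an edge $(c_i,r_i)\in E_p$. If it calls procedure $q$, it also has a *call edge* $(c_i,s_q)$ and a *return edge* $(e_q,r_i)$. The flow graphs and these edges form the supergraph $G=(V,E)$. We put $n=|V|$ and $n_p=|V_p|$.

*Exploded supergraph.* Let $D^*=D\cup\{\mathbf 0\}$ and $k=|D^*|$, where $D\neq\emptyset$. An IFDS instance specifies the flow function of each edge $(u,v)$ as a relation on $D^*$. The exploded supergraph $\overline G$ has vertex set $V\times D^*$, with an edge from $(u,d)$ to $(v,d')$ for every pair $(d,d')$ in that relation. We keep the *bounded bandwidth* assumption of [5,16]: in the relation of a call or return edge, each element occurs in $O(1)$ pairs. The letters $x,y,z$ denote vertices of $\overline G$.

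*Same-context paths.* A path of $\overline G$ is *same-context* if it is a concatenation of zero or more *steps*. A step is either

- an intraprocedural edge, or
- a call edge, followed by a same-context path, followed by a return edge of the same call site.

We write $x\leadsto y$ if such a path leads from $x$ to $y$. This relation is reflexive and transitive. The two ends of every step lie over an edge of a flow graph, so $x\leadsto y$ holds only within a procedure.

(The grammar in [5] matches vertices rather than edges. Read literally, it also excludes sources over some $r_i$ and targets over some $c_i$. That variant needs only one more test and a fixed bit mask.)

### 2.2 Tree Decompositions

A *tree decomposition* of a graph is a tree whose nodes $b$, called *bags*, carry vertex sets $V(b)$. The two ends of each edge must share a bag, and the bags containing any one vertex must form a nonempty subtree. The *width* is $\max_b|V(b)|-1$, and the *treewidth* is the least possible width.

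**Lemma 1 (Bodlaender [2]).** *For fixed $t$, given a graph with $m$ vertices and treewidth at most $t$, one can compute a tree decomposition of width at most $t$, with $O(m)$ bags, in time $O(m)$.*

Once the tree is rooted, the *root bag* $\mathsf{rb}(u)$ is the highest bag containing $u$. For any choice of root:

> $(*)$ If $u$ and $v$ share a bag and $\mathsf{rb}(u)$ is at least as deep as $\mathsf{rb}(v)$, then $\mathsf{rb}(u)$ contains $v$.

Indeed, both root bags are ancestors of the shared bag, so $\mathsf{rb}(u)$ lies on the path from that bag to $\mathsf{rb}(v)$.

## 3 Problem definition

We are given an IFDS instance whose flow graphs have treewidth at most a constant $t$. In particular, $|E|=O(n)$ and $\overline G$ has $O(nk^2)$ edges.

*Pair query.* Given $x$ and $y$, decide whether $x\leadsto y$.

*Single-source query.* Given $x\in V_p\times D^*$, return $\{y: x\leadsto y\}$ as a string of $n_pk$ bits. As in [5], the preprocessing fixes the order of the bit positions.

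## 4 Treewidth-based Analysis without Balancing

### 4.1 Preprocessing

*Overview.* There are five steps.

1. **Decomposition.** Find tree decompositions of maximum degree at most three.
2. **Saturation.** Compute $\leadsto$ inside every bag.
3. **Ranking.** Give each tree edge one of $O(\log n)$ ranks.
4. **Two Sweeps.** For each bag, record reachability to and from at most one cut per rank.
5. **Boundary Rows.** Fill a table for single-source queries. This step uses pair queries, so it is described in Section 4.3.

#### Step (1): Decomposition

Apply Lemma 1 to each $G_p$, and add $s_p$ and $e_p$ to every bag. Replace each bag of degree $d>3$ by a path of $d$ copies, one attached to each former neighbour. Root the resulting tree $T_p$ anywhere. It has $O(n_p)$ bags and is built in time $O(n_p)$.

For a bag $b$ and a tree edge $f=\{a,b\}$, put
$$X_b=V(b)\times D^*,\qquad X_f=X_a\cap X_b .$$
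These sets have at most $K=(t+3)k$ elements. We order each of them lexicographically, so the position of an element is found in constant time. We say that $b$ *contains* the elements of $X_b$, and put $\mathsf{rb}((u,d))=\mathsf{rb}(u)$. A pair $(x,y)$ is *local* if some bag contains both. The ends of every step form a local pair. This gives the usual cut property.

**Lemma 2.** *Let $x$ and $z$ be contained in bags on opposite sides of a tree edge $f$. If $x\leadsto z$, then $x\leadsto y\leadsto z$ for some $y\in X_f$.*

*Proof.* Let $x=x_0,\dots,x_m=z$ be the ends of the steps of a same-context path. The bags containing $x_i$ form a subtree, and consecutive subtrees intersect. Their union is connected and meets both sides of $f$. Hence one of them contains the edge $f$, and the corresponding $x_i$ lies in $X_f$. ∎

#### Step (2): Saturation

Compute the least set $R$ of local pairs that satisfies three rules.

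- **(R1)** $R$ contains all pairs $(x,x)$ and all intraprocedural edges of $\overline G$.
- **(R2)** If $(x,y),(y,z)\in R$ and one bag contains $x,y,z$, then $(x,z)\in R$.
- **(R3)** If $(x,x')$ is a call edge, $(x',y')\in R$, and $(y',y)$ is a return edge of the same call site, then $(x,y)\in R$.

*Correctness.* We show that **a local pair $(x,y)$ is in $R$ if and only if $x\leadsto y$.** The rules clearly derive only pairs in $\leadsto$. For the converse, we use induction on the length of a same-context path from $x$ to $y$.

The ends of each step of this path form a pair in $R$. For an edge, this is (R1). For a call, the inner path is shorter, and its ends are local because every bag of the callee contains its start and exit. So the induction hypothesis and (R3) apply.

Hence there is a sequence $x=x_0,\dots,x_m=y$ whose consecutive pairs are in $R$. Take a shortest one, and suppose that $m\ge2$. For this argument only, root the tree at a bag containing $x$ and $y$. Choose $0<i<m$ with $\mathsf{rb}(x_i)$ as deep as possible. By $(*)$, this bag also contains $x_{i-1}$ and $x_{i+1}$. Then (R2) lets us delete $x_i$, a contradiction. So $m\le1$ and $(x,y)\in R$.

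*Complexity.* Give each bag a $K\times K$ table. By $(*)$, a local pair can be stored at the deeper of its two root bags, so lookups and insertions take constant time. Insert the $O(nk^2)$ pairs of (R1), and process each inserted pair once, using a worklist.

To process $(x,y)$, traverse the subtree of bags containing both. In each such bag, try (R2) with every third vertex, taking $(x,y)$ as either premise. Over the whole run, this costs $O(K^3)$ per bag. If the pair lies over $(s_q,e_q)$, also try (R3) at every site that calls $q$. By bounded bandwidth, this costs $O(k^2)$ per call site over the whole run. The total is $O(nk^3)$ time and $O(nk^2)$ space.

From now on the procedures are independent. We fix one, and write $T$ for its tree and $N=O(n_p)$ for the number of bags.

#### Step (3): Ranking

Contract a copy of $T$ to a single node, in rounds $1,\dots,h$. In each round, greedily choose a maximal matching among the edges that have an endpoint of degree at most two, and contract it. Degrees stay at most three, since $2+3-2=3$.

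The *rank* of an edge of $T$ is the round in which it is contracted. Each node present after round $\ell$ represents a subtree of $T$, called an *$\ell$-cluster*. A round merges clusters only in pairs, so:

> **(C1)** An $\ell$-cluster has at most $2^\ell$ bags, and at most three edges leave it. It contains at most one edge of rank $\ell$, and all its other edges have smaller rank.

We write $f_\ell(a)$ for the edge of rank $\ell$ in the $\ell$-cluster of the bag $a$, if there is one.

Finally, give each bag a *code* of $h$ bits. The root has code zero. The code of a child is that of its parent with bit $\ell$ flipped, where $\ell$ is the rank of the edge between them.

*Complexity.* In a tree with $m\geq2$ nodes, at least $m/2$ nodes have degree at most two. By maximality, each of them is matched or adjacent to a matched node. The ends of a matched edge and their neighbours are at most five nodes in all. So a round contracts at least $m/10$ edges, and:

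> **(C2)** For $\ell\le h$, the number of $\ell$-clusters is at most $0.9^\ell N$.

Thus $\log_2N\le h=O(\log n)$. A round takes time linear in the current tree, and a code occupies $O(1)$ words. The step therefore takes time $O(N)$.

#### Step (4): Two Sweeps

For every bag $a$, vertex $x\in X_a$ and rank $\ell$, we compute
$$\mathsf{Out}(a,x,\ell)=\{z\in X_{f_\ell(a)}:x\leadsto z\},\qquad \mathsf{In}(a,x,\ell)=\{z\in X_{f_\ell(a)}:z\leadsto x\}.$$
Both sets are empty if $f_\ell(a)$ does not exist. Algorithm 1 computes $\mathsf{Out}$, starting from empty sets. Reversing the pairs of $R$ gives $\mathsf{In}$, with a symmetric proof.

**Algorithm 1: The two sweeps of Step (4)**

```
1  foreach non-root bag b, bottom-up:  Pull(parent(b), b)
2  foreach non-root bag b, top-down:   Pull(b, parent(b))

3  Function Pull(a, b)
4      j ← rank of the edge {a, b}
5      foreach x ∈ X_a and y ∈ X_a ∩ X_b with (x, y) ∈ R:
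6          add y to Out(a, x, j)
7          foreach ℓ > j:  add all of Out(b, y, ℓ) to Out(a, x, ℓ)
```

*Correctness.* In $\mathsf{Pull}(a,b)$ we have $f_j(a)=\{a,b\}$, and $f_\ell(a)=f_\ell(b)$ for $\ell>j$. Since $\leadsto$ is transitive, no wrong element is ever added.

Next, for any path $a,b,c$ in $T$, the call $\mathsf{Pull}(b,c)$ precedes $\mathsf{Pull}(a,b)$. If $b$ is a child of $a$, then $c$ is a child of $b$, and line 1 makes the calls in this order. Otherwise $\mathsf{Pull}(a,b)$ occurs in line 2, and $\mathsf{Pull}(b,c)$ occurs in line 1 or earlier in line 2.

Now let $x\in X_a$ and $z\in X_{f_\ell(a)}$ with $x\leadsto z$. Let $a=a_0,\dots,a_m$ be the tree path whose last edge is $f_\ell(a)$. We show by induction on $m$ that $z\in\mathsf{Out}(a,x,\ell)$ after $\mathsf{Pull}(a_0,a_1)$.

- If $m=1$, then $(x,z)\in R$ by Step (2), and line 6 adds $z$.
- If $m>1$, the edge $\{a_0,a_1\}$ has rank less than $\ell$ by (C1). Lemma 2 gives $y\in X_{a_0}\cap X_{a_1}$ with $x\leadsto y\leadsto z$, and $(x,y)\in R$ by Step (2). By induction, $z\in\mathsf{Out}(a_1,y,\ell)$ after the earlier call $\mathsf{Pull}(a_1,a_2)$. So line 7 adds $z$.

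### 4.2 Word Tricks

Store $\mathsf{Out}(a,x,1),\dots,\mathsf{Out}(a,x,h)$ as one string with $h$ fields of $K$ bits, where field $\ell$ follows the order of $X_{f_\ell(a)}$. The string has $O(k\log n)$ bits, so it occupies $O(k)$ words. In $\mathsf{Pull}(a,b)$, the fields above $j$ have the same meaning at $a$ and at $b$. Hence all of line 7 is one bitwise OR of two suffixes, which takes time $O(k)$.

Over all procedures there are $O(n)$ calls of $\mathsf{Pull}$, each with $O(k^2)$ iterations, and there are $O(nk)$ strings. Step (4) therefore uses $O(nk^3)$ time and $O(nk^2)$ space.

We also tabulate the highest set bit of each integer up to $n$, in time $O(n)$. The highest set bit of an $h$-bit string can then be found with $O(1)$ lookups.

### 4.3 Answering Queries

*Answering a Pair Query.* If $x$ and $y$ belong to different procedures, answer no. Otherwise let $a=\mathsf{rb}(x)$ and $b=\mathsf{rb}(y)$. If $a=b$, look up $(x,y)$ in $R$. If $a\neq b$, let $\ell$ be the highest set bit in the exclusive-or of their codes, and answer yes exactly when
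$$\mathsf{Out}(a,x,\ell)\cap\mathsf{In}(b,y,\ell)\neq\emptyset .$$

*Correctness.* Only the case $a\ne b$ needs an argument. Bit $i$ of the exclusive-or is the parity of the number of edges of rank $i$ on the tree path from $a$ to $b$. Let $j$ be the round that first puts $a$ and $b$ in one cluster. The path stays in this cluster and crosses the edge $f=f_j(a)=f_j(b)$. By (C1), all its other edges have smaller rank. Hence $\ell=j$. The test therefore asks whether $x\leadsto z\leadsto y$ for some $z\in X_f$. By Lemma 2, this holds exactly when $x\leadsto y$.

*Complexity.* We find $\ell$ in constant time and take the AND of two fields of $K$ bits. The time is $O(\lceil k/\log n\rceil)$.

*Step (5): Boundary Rows.* Consider only the $\lambda$-clusters for $\lambda=\lceil\frac12\log_2N\rceil\le h$. By (C1), each has at most $2\sqrt N$ bags. By (C2), there are at most $N^{0.93}$ of them. For such a cluster $C$, put
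$$Y_C=\{y:\mathsf{rb}(y)\in C\},\qquad \partial C=\bigcup_{f\text{ leaves }C}X_f .$$
Then $|Y_C|=O(k\sqrt N)$ and $|\partial C|\le3K$. The sets $Y_C$ partition $V_p\times D^*$, and we order the output positions so that each $Y_C$ is an interval. For every $z\in\partial C$, store the bit string
$$\mathsf{Row}(C,z)=\{y\in Y_C:z\leadsto y\},$$
using one pair query per bit. There are at most $3K\cdot n_pk$ bits, and a pair query costs $O(k)$. So this takes $O(n_pk^3)$ time and $O(n_pk^2)$ space.

*Answering a Single-source Query.* Given $x$, fill each interval $Y_C$ of the output as follows.

1. If $x\in Y_C$, make a pair query $(x,y)$ for every $y\in Y_C$.
2. Otherwise, make a pair query $(x,z)$ for every $z\in\partial C$, and take the OR of the strings $\mathsf{Row}(C,z)$ for which $x\leadsto z$.

*Correctness.* By transitivity, every reported vertex is reachable from $x$. Conversely, let $x\leadsto y$ with $y\in Y_C$ and $x\notin Y_C$. The tree path from $\mathsf{rb}(x)$ to $\mathsf{rb}(y)$ crosses an edge that leaves $C$. By Lemma 2, $x\leadsto z\leadsto y$ for some $z\in\partial C$. So $y$ is reported.

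*Complexity.* There are $O(k\sqrt N+kN^{0.93})$ pair queries, each costing $O(k)$. The ORs cost $O(k)\cdot\sum_C(1+|Y_C|/\log n)$. The total is
$$O\!\left(n_p^{0.93}\,k^2+\frac{n_p\,k^2}{\log n}\right)=O\!\left(\frac{n\,k^2}{\log n}\right).$$

Since $k=O(|D|)$, summing the preprocessing costs over all procedures gives the main theorem of [5], together with its space bound.

**Theorem 1.** *An IFDS instance whose flow graphs have constant treewidth can be preprocessed in $O(n\cdot|D|^3)$ time and $O(n\cdot|D|^2)$ space, so that every same-context pair query takes time*
$$O\!\left(\left\lceil\frac{|D|}{\log n}\right\rceil\right)$$
*and every same-context single-source query takes time*
$$O\!\left(\frac{n\cdot|D|^2}{\log n}\right).$$

### 4.4 Parallelizability and Optimality

*Parallelizability.* After a constant-time setup, a pair query consists of independent tests on words, and any successful test sets the answer to 1. With $\tau$ threads it takes time $O(\lceil |D|/(\tau\log n)\rceil)$. A single-source query can be split into $n_pk$ independent pair queries, one per output bit. Given enough threads, both kinds of query take constant time, which is the perfect parallelism of [5].

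*Optimality.* For constant $|D|$, the preprocessing time and space are $O(n)$, and the query times are $O(1)$ and $O(n/\log n)$. These match the worst-case sizes, in words, of the input and the outputs.

## 5 Conclusion

The bounds of [5] follow from one saturation, one greedy contraction, two sweeps and a table of pair-query answers. The proof needs no balanced decomposition, no LCA structure and no descendant preprocessing. Our aim was a simpler argument: we have not tuned the constants or lower-order terms, and we make no claim about speed in practice.
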